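\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Question}{Question}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Equitable colorings of degenerate graphs of arbitrary maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cranston and Mahmoud proved that for $s\ge(2d+5)3^{d-1}$, a $d$-degenerate graph has an equitable $s$-coloring whenever its $d$ vertices of largest degree fit into disjoint independent sets of the required sizes. They asked whether a polynomial, or even linear, bound on $s$ suffices. In this paper, we show that the best bound is quadratic: for $d\ge2$ it lies between $\binom{d+2}{2}$ and $(d+1)(2d+1)$. If the $2d-1$ vertices of largest degree fit, then $s\ge 6d+1$ suffices. For planar graphs, we lower the corresponding bound from $40$ to $19$.
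\end{abstract}
\maketitle

\section{Introduction}

An \emph{equitable $s$-coloring} of a graph $G$ is a partition of $V(G)$ into $s$ independent sets whose sizes differ by at most one. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.

Hajnal and Szemer\'edi~\cite{HS} proved that $G$ has an equitable $s$-coloring for every $s>\Delta(G)$. Sparse graphs usually need far fewer colors. Still, stars show that no bound in terms of degeneracy alone is possible, since the center may lie in no large independent set. After the work of Bollob\'as and Guy~\cite{BG}, it was shown by Chen and Lih~\cite{CL} for trees, and by Chang~\cite{Chang} for forests, that this is the only obstacle.

\begin{thm}[\cite{Chang,CL}]\label{forest}
Let $s\ge3$. An $n$-vertex forest has an equitable $s$-coloring if and only if each vertex lies in an independent set of size at least $\lfloor n/s\rfloor$.
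\end{thm}

For general $d$, Kostochka, Nakprasit and Pemmaraju~\cite{KNP} found sufficient conditions in terms of the maximum degree.

\begin{thm}[\cite{KNP}]\label{KNP}
Let $G$ be an $n$-vertex $d$-degenerate graph with maximum degree $\Delta$. Then $G$ has an equitable $s$-coloring if $\Delta\le n/15$ and $s\ge16d$, and also if $s\ge\max\{62d,\frac{31dn}{n-\Delta+1}\}$.
\end{thm}

Recently, Cranston and Mahmoud~\cite{CM} extended Theorem~\ref{forest} to outerplanar graphs for $s\ge6$, and found analogs for planar and $d$-degenerate graphs. These need a condition on several vertices at once.

Let $G$ have $n\ge s$ vertices (for $n<s$ there is nothing to prove). List them as $v_1,\dots,v_n$ in order of nonincreasing degree. The class sizes in an equitable $s$-coloring of $G$ are
$$n_j=\left\lfloor\frac{n+j}{s}\right\rfloor\qquad\mbox{for }0\le j\le s-1.$$
For $0\le h\le s$, we call $G$ \emph{$(s,h)$-ready} if it has disjoint independent sets of sizes $n_0,\dots,n_{h-1}$ whose union contains $v_1,\dots,v_h$.

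When $n\ge hs$, this condition is necessary for an equitable $s$-coloring. Indeed, take $h$ color classes covering $v_1,\dots,v_h$, ordered by size, and delete from each class that is too large a vertex other than $v_1,\dots,v_h$.

\begin{thm}[\cite{CM}]\label{CM}
\textup{(1)} For $s\ge40$, each $(s,2)$-ready planar graph has an equitable $s$-coloring.

\textup{(2)} For $s\ge(2d+5)3^{d-1}$, each $(s,d)$-ready $d$-degenerate graph has an equitable $s$-coloring.
\end{thm}

Cranston and Mahmoud also showed that in (2) it is not enough to place $d-1$ vertices. For $h\ge d$, let $f(d,h)$ be the least integer $s_0\ge h$ such that, for all $s\ge s_0$, each $(s,h)$-ready $d$-degenerate graph has an equitable $s$-coloring. Let $f(d)=f(d,d)$. In this notation, they posed the following problem.

\begin{Question}[{\cite[Question~4]{CM}}]\label{Q}
Is $f(d)$ bounded by a polynomial in $d$? Is it bounded by a linear function of $d$?
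\end{Question}

In this paper, we answer both parts of Question~\ref{Q}: the first answer is yes and the second is no.

\begin{thm}\label{main}
For every $d\ge2$, $\binom{d+2}{2}\le f(d)\le(d+1)(2d+1)$.
\end{thm}

A linear bound does hold if more vertices are placed in advance. Theorem~\ref{main} is the case $h=d$ of the next result.

\begin{thm}\label{trade}
Let $1\le d\le h\le2d-1$ and $g=h-d+1$.

\textup{(1)} $f(d,h)\le\max\left\{6d+1,\left\lceil\frac{(h+1)(h+d+1)}{g}\right\rceil\right\}$. In particular, $f(d,2d-1)\le6d+1$.

\textup{(2)} If $g^2\le\binom{d+1}{2}$, then $f(d,h)\ge d+1+\frac1g\binom{d+1}{2}$.
\end{thm}

If $g^2>\binom{d+1}{2}$, then $f(d,h)\ge h\ge g>\frac1g\binom{d+1}{2}$. So Theorem~\ref{trade} gives $f(d,h)=\Theta(d^2/g)$ in the whole range $d\le h\le 2d-1$. The same proof strengthens Theorem~\ref{CM}(1) and Theorem~\ref{KNP}.

\begin{thm}\label{planar}
For $s\ge19$, each $(s,2)$-ready planar graph has an equitable $s$-coloring.
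\end{thm}

\begin{thm}\label{degree}
Let $d\ge1$ and let $G$ be an $n$-vertex $d$-degenerate graph with maximum degree $\Delta$. Then $G$ has an equitable $s$-coloring for every $s\ge\max\{6d+1,\frac{(3d-1)n}{n-\Delta+d}\}$. In particular, if $\Delta\le n/2+d$, then this holds for every $s\ge6d+1$.
\end{thm}

Our approach is taken from the work of Kostochka, Peng, Xiang and Zhang~\cite{KPXZ} on the Tur\'an number of three disjoint cliques. There, the independent sets already found are kept, one more is sought, and an auxiliary digraph due to Kierstead and Kostochka~\cite{KK} turns a failure into a lower bound on the number of edges. Similar counts appear in work on planar graphs, such as~\cite{KLX}.

We repeat this step many times. Whenever the uncolored part has no equitable coloring, the digraph supplies a new color class that meets many edges, and a sparse graph soon runs out of edges. The idea of coloring vertices of large degree first is already used in~\cite{CM,KNP}. The proof in~\cite{CM} ends by splitting the graph into $3^{d-1}$ forests, as in~\cite{ELM}, and we avoid this step.

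Section~\ref{notation} contains the definitions, and Section~\ref{one} shows how to add one independent set. In Section~\ref{thin} we prove Theorem~\ref{general}, from which all our upper bounds are derived in Section~\ref{upper}. The lower bound is proved in Section~\ref{lower}, and Section~\ref{remarks} discusses what remains open.

\section{Notation and definitions}\label{notation}

All graphs are finite and simple. We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and $\deg_F(v)$ for the degree of $v$ in $F$. For $J\subseteq V(F)$, the set of vertices with a neighbor in $J$ is $N_F(J)$, and $F[J]$ is the subgraph induced by $J$.

The vertices of a $d$-degenerate graph can be ordered so that each has at most $d$ earlier neighbors. The next definition lets us treat degenerate and planar graphs together.

\begin{Definition}
For an integer $a\ge1$, a graph $G$ is \emph{$a$-thin} if it is $(a+1)$-colorable and $(a+2)$-degenerate, and $e(F)<a|F|$ for every nonempty subgraph $F$ of $G$.
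\end{Definition}

Subgraphs of $a$-thin graphs are $a$-thin. For $d\ge 1$, every $d$-degenerate graph is $d$-thin. Every planar graph is $3$-thin, by Euler's formula and the Four Color Theorem~\cite{AH,RSST}.

We use the following form of the digraph from~\cite{KK,KPXZ}.

\begin{Definition}
Let $V_1,\dots,V_k$ be disjoint independent sets in a graph, called \emph{classes}. A vertex is \emph{movable} to $V_j$ if it has no neighbor in $V_j$. The \emph{auxiliary digraph} has the classes as its vertices, and has an arc $V_iV_j$, for $i\ne j$, when some vertex of $V_i$ is movable to $V_j$. Such a vertex is a \emph{witness} of the arc.
\end{Definition}

When some classes are designated as \emph{targets}, a class is \emph{accessible} if the auxiliary digraph has a directed path, possibly of length zero, from it to a target.

\section{Adding one independent set}\label{one}

Our first lemma says that a degenerate graph with no equitable coloring has a small independent set with many neighbors.

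\begin{lemma}\label{block}
Let $F$ be a $d$-degenerate graph, $k>d$ and $N=\lfloor|F|/k\rfloor$. If $F$ has no equitable $k$-coloring, then it has an independent set $J$ with
$$|J|\le N\qquad\mbox{and}\qquad|N_F(J)|\ge(k-d)N+1.$$
\end{lemma}

\begin{proof}
Fix $m_1,\dots,m_k\in\{N,N+1\}$ with sum $|F|$. Order the vertices as $y_1,y_2,\dots$ so that each has at most $d$ earlier neighbors. Choose the largest $t$ such that $\{y_1,\dots,y_t\}$ can be partitioned into independent sets $V_1,\dots,V_k$ with $|V_i|\le m_i$ for all $i$. Since $F$ has no equitable $k$-coloring, $t<|F|$. Let $y=y_{t+1}$.

In the auxiliary digraph of $V_1,\dots,V_k$, let the targets be all classes with $|V_i|<m_i$. There is at least one target; call it $J$. Then $|J|\le N$.

Suppose $y$ is movable to an accessible class $V_i$. Take a directed path from $V_i$ to a target, move a witness along each arc of the path, and add $y$ to $V_i$. Each class on the path receives one vertex that had no neighbor in it, and each class on the path except the last loses one vertex. This contradicts the choice of $t$.

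So $y$ has a neighbor in every accessible class. Hence at most $d$ classes are accessible. The other classes are not targets, so each has at least $N$ vertices. None of these vertices is movable to $J$, since otherwise its class would be accessible. Thus all of them, together with $y$, lie in $N_F(J)$.
\end{proof}

In the rest of this section, $F$ is an $a$-thin graph, $k\ge a+3$ is an integer, and $\nu\ge1$ is a real number. We put
$$N=\left\lfloor\frac{|F|}{k}\right\rfloor,\qquad C=(k-a-1)\nu,\qquad M=\Delta(F)-a,$$
and we assume that
\begin{equation}\label{size}
|F|\ge k\nu-a\qquad\mbox{and}\qquad N\ge\lfloor\nu\rfloor.
\end{equation}
The \emph{weight} of a set $J\subseteq V(F)$ is $w_F(J)=\sum_{v\in J}(\deg_F(v)-a)$.

\begin{lemma}\label{extend}
If $J$ is an independent set in $F$ with $|J|\le N$ and $w_F(J)\le C$, then $J$ is contained in an independent set of size $N$.
\end{lemma}

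\begin{proof}
By~\eqref{size} and the definition of $N$,
$$|F|=\frac{k-a-1}{k}|F|+\frac{a+1}{k}|F|\ge C-a+(a+1)N.$$
Also $|J\cup N_F(J)|\le w_F(J)+(a+1)|J|\le C+(a+1)|J|$. So at least $(a+1)(N-|J|)-a$ vertices lie outside $J\cup N_F(J)$. Since $F$ is $(a+1)$-colorable, these vertices include an independent set of size $N-|J|$. Add this set to $J$.
\end{proof}

\begin{lemma}\label{step}
If $M\le C$ and $F$ has no equitable $k$-coloring, then $F$ has an independent set $I$ of size $N$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e(F)-e(F-I)\ge\max\{M,C/2\}$, and
\item if $M>C/2$, then $I$ contains a vertex of degree $\Delta(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $N\ge1$, and that deleting an independent set $I$ removes exactly $\sum_{v\in I}\deg_F(v)$ edges.

\medskip
\noindent{\bf Case 1:} $M>C/2$. Let $v$ be a vertex of degree $\Delta(F)$. Then $w_F(\{v\})=M\le C$. By Lemma~\ref{extend}, $v$ lies in an independent set $I$ of size $N$, and $I$ satisfies (a) and (b).

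\medskip
\noindent{\bf Case 2:} $M\le C/2$. By Lemma~\ref{block} with $d=a+2$, there is an independent set $J$ with $|J|\le N$ and $|N_F(J)|\ge(k-a-2)N+1$. We have
$$(k-a-2)N+1-\frac{(k-a-1)(N+1)}{2}=\frac{(k-a-3)(N-1)}{2}\ge0,$$
and $N+1>\nu$ by~\eqref{size}. Hence $|N_F(J)|>C/2$.

If $w_F(J)\le C$, then Lemma~\ref{extend} extends $J$ to an independent set $I$ of size $N$, and $I$ meets more than $C/2$ edges.

Otherwise, let $J'$ be a minimal subset of $J$ with $w_F(J')>C/2$. Each vertex has weight at most $M$, so $w_F(J')\le C/2+M\le C$. Now Lemma~\ref{extend} extends $J'$ to an independent set $I$ of size $N$, and $I$ meets at least $w_F(J')>C/2$ edges.
\end{proof}

\section{Thin graphs}\label{thin}

\begin{thm}\label{general}
Let $a\ge1$, $0\le h\le2a$ and $n\ge s\ge6a+1$. Let $G$ be an $n$-vertex $(s,h)$-ready $a$-thin graph such that
\begin{equation}\label{hyp}
\deg_G(v_i)-a\le(s-a-i)\frac ns\qquad\mbox{for all $i$ with }h<i<2a.
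\end{equation}
Then $G$ has an equitable $s$-coloring.
\end{thm}

\begin{proof}
Suppose $G$ is a counterexample. Let
$$\nu=\frac ns,\qquad w(v)=\deg_G(v)-a,\qquad C_j=(s-a-1-j)\nu.$$
A nonempty set $H\subseteq V(G)$ meets exactly $\sum_{v\in H}\deg_G(v)-e(G[H])$ edges, and $e(G[H])<a|H|$. Hence
\begin{equation}\label{meet}
\mbox{every set $H\subseteq V(G)$ meets at least $\sum_{v\in H}w(v)$ edges.}
\end{equation}
Since $e(G)<an$, this gives
\begin{equation}\label{rank}
w(v_i)<\frac{an}{i}\qquad\mbox{for all }1\le i\le n.
\end{equation}

\begin{Claim}\label{large}
If $h<i\le(s-a+1)/2$, then $w(v_i)\le C_{i-1}$.
\end{Claim}

\begin{proof}
For $i<2a$ this is~\eqref{hyp}. Suppose $i\ge2a$. We also have $s-a-i\ge(s-a-1)/2\ge2a$, and the numbers $i$ and $s-a-i$ sum to $s-a$. Therefore
$$i(s-a-i)\ge2a(s-3a)\ge as.$$
By~\eqref{rank}, $w(v_i)<as\nu/i\le(s-a-i)\nu=C_{i-1}$.
\end{proof}

We now construct disjoint independent sets $I_0,I_1,\dots$. Let $p$ be the largest integer with $0\le p\le h$ such that $w(v_i)>C_0/2$ for all $1\le i\le p$. Among the $h$ sets showing that $G$ is $(s,h)$-ready, choose $p$ sets whose union contains $v_1,\dots,v_p$. Call them $I_0,\dots,I_{p-1}$, and discard the others.

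Once $I_0,\dots,I_{j-1}$ are defined for some $j\ge p$, let
$$G_j=G-(I_0\cup\dots\cup I_{j-1})\qquad\mbox{and}\qquad M_j=\Delta(G_j)-a.$$
We maintain two properties:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item the sizes of $I_0,\dots,I_{j-1}$ form a submultiset of $\{n_0,\dots,n_{s-1}\}$;
\item $|G_j|\ge(s-j)\nu-a$.
\end{enumerate}
For $j=p$, property (P1) is clear. Each of the first $p$ sets has size at most $\nu+h/s$, and $ph/s\le4a^2/s\le a$. So (P2) holds as well.

By (P1), the unused numbers among $n_0,\dots,n_{s-1}$ are the class sizes of an equitable $(s-j)$-coloring of a graph on $|G_j|$ vertices. So $G_j$ has no equitable $(s-j)$-coloring. Moreover, $\lfloor|G_j|/(s-j)\rfloor$ is the smallest unused number, and hence is at least $\lfloor\nu\rfloor$.

If $j\le s-a-3$ and $M_j\le C_j$, then Lemma~\ref{step} applies with $F=G_j$, $k=s-j$ and $C=C_j$. Let $I_j$ be the set that it provides. Then (P1) holds for $j+1$. So does (P2), because $|G_{j+1}|\ge\frac{s-j-1}{s-j}|G_j|$.

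Since $p\le2a\le s-a-2$, the construction stops at an index $j\ge p$ such that either $j=s-a-2$, or $j\le s-a-3$ and $M_j>C_j$. Fix this $j$, and let $y$ be a vertex of maximum degree in $G_j$. As $y\notin\{v_1,\dots,v_p\}$,
\begin{equation}\label{mono}
w(v_i)\ge w(y)\ge M_j\ \mbox{ for }1\le i\le p,\qquad\mbox{and}\qquad M_\ell\ge M_j\ \mbox{ for }p\le\ell\le j.
\end{equation}

\begin{Claim}\label{count}
$e(G)\ge e(G_j)+\sum_{\ell=0}^{j-1}\max\{M_j,C_\ell/2\}$.
\end{Claim}

\begin{proof}
By~\eqref{meet}, \eqref{mono} and the choice of $p$,
$$e(G)-e(G_p)\ge\sum_{i=1}^pw(v_i)\ge p\max\{M_j,C_0/2\}\ge\sum_{\ell=0}^{p-1}\max\{M_j,C_\ell/2\}.$$
For $p\le\ell<j$, Lemma~\ref{step}(a) and~\eqref{mono} give $e(G_\ell)-e(G_{\ell+1})\ge\max\{M_j,C_\ell/2\}$. Adding these inequalities proves the claim.
\end{proof}

We also need the estimate
\begin{equation}\label{sum}
\nu\sum_{x=2}^{s-a-1}\frac x2=\frac{(s-a)(s-a-1)-2}{4}\,\nu\ge as\nu=an>e(G).
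\end{equation}
Here the middle inequality holds because $(s-a)(s-a-1)-2-4as$ equals $a^2+a-2\ge0$ at $s=6a+1$, and increases with $s$ from there on.

Let $u=s-a-1-j$, so that $C_j=u\nu$. There are three cases.

\medskip
\noindent{\bf Case 1:} $j=s-a-2$. By Claim~\ref{count},
$$e(G)\ge\sum_{\ell=0}^{s-a-3}\frac{C_\ell}{2}=\nu\sum_{x=2}^{s-a-1}\frac x2,$$
contradicting~\eqref{sum}.

\medskip
\noindent{\bf Case 2:} $j\le s-a-3$ and $2u<s-a-1$. Then $e(G_j)\ge M_j>u\nu$. Since $u(u+1)\ge\sum_{x=1}^{2u}x/2$, Claim~\ref{count} gives
$$e(G)\ge\nu\sum_{x=u}^{s-a-1}\max\Big\{u,\frac x2\Big\}
=\nu\bigg(u(u+1)+\sum_{x=2u+1}^{s-a-1}\frac x2\bigg)\ge\nu\sum_{x=1}^{s-a-1}\frac x2.$$
This also contradicts~\eqref{sum}.

\medskip
\noindent{\bf Case 3:} $j\le s-a-3$ and $2u\ge s-a-1$. Then $w(y)\ge M_j>C_j\ge C_0/2$. Since $y\notin\{v_1,\dots,v_p\}$, we get $w(v_{p+1})>C_0/2$. By the choice of $p$, this means $p=h$.

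For $p\le\ell<j$ we have $M_\ell\ge M_j>C_0/2\ge C_\ell/2$. So by Lemma~\ref{step}(b), $I_\ell$ contains a vertex $y_\ell$ with $w(y_\ell)\ge M_\ell\ge M_j$. The $j+1$ vertices
$$v_1,\dots,v_p,\ y_p,\dots,y_{j-1},\ y$$
are distinct, and by~\eqref{mono} each of them has $w\ge M_j>C_j$. Hence $w(v_{j+1})>C_j$. But $j+1>h$, and $2u\ge s-a-1$ is equivalent to $j+1\le(s-a+1)/2$. This contradicts Claim~\ref{large}.
\end{proof}

\section{Proofs of the upper bounds}\label{upper}

\begin{proof}[\bf Proof of Theorem~\ref{trade}(1)]
Let $s\ge\max\{6d+1,(h+1)(h+d+1)/g\}$, and let $G$ be an $(s,h)$-ready $d$-degenerate graph with $n\ge s$ vertices. We apply Theorem~\ref{general} with $a=d$.

Let $h<i<2d$. The bound~\eqref{rank} holds in every $a$-thin graph, so $\deg_G(v_i)-d<dn/i$. Thus~\eqref{hyp} holds if $ds\le i(s-d-i)$, that is, if
$$s\ge\frac{i(i+d)}{i-d}=(i-d)+3d+\frac{2d^2}{i-d}.$$
The right side decreases in $i$ for $d<i\le2d$, and at $i=h+1$ it equals $(h+1)(h+d+1)/g$. So~\eqref{hyp} holds, and $G$ has an equitable $s$-coloring.

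For $h=2d-1$, we have $(h+1)(h+d+1)/g=6d$, which gives the last statement.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{planar}]
Let $G$ be an $(s,2)$-ready planar graph with $n\ge s\ge19$ vertices. We apply Theorem~\ref{general} with $a=3$ and $h=2$.

Let $i\in\{3,4,5\}$ and $H=\{v_1,\dots,v_i\}$. The edges between $H$ and $V(G)\setminus H$ form a bipartite planar graph, so there are at most $2n-4$ of them. Also $e(G[H])\le3i-6$. Therefore
$$i\,(\deg_G(v_i)-3)\le(2n-4)+2(3i-6)-3i=2n+3i-16<2n.$$
So~\eqref{hyp} holds if $2s\le i(s-3-i)$, that is, if $s\ge i(i+3)/(i-2)$. For $i=3,4,5$, this bound equals $18$, $14$ and $40/3$, respectively. Each of these is less than $19$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{degree}]
We may assume $n\ge s$. Every graph is $(s,0)$-ready, and we apply Theorem~\ref{general} with $a=d$ and $h=0$. By hypothesis, $(3d-1)n/s\le n-\Delta+d$. So for $1\le i\le2d-1$,
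$$\deg_G(v_i)-d\le\Delta-d\le(s-3d+1)\frac ns\le(s-d-i)\frac ns,$$
which is~\eqref{hyp}. If $\Delta\le n/2+d$, then $\frac{(3d-1)n}{n-\Delta+d}\le6d-2$, and the last statement follows.
\end{proof}

\section{Proof of the lower bound}\label{lower}

\begin{proof}[\bf Proof of Theorem~\ref{trade}(2)]
Let
$$\beta=d+1+\frac1g\binom{d+1}{2}\qquad\mbox{and}\qquad s=\lceil\beta\rceil-1.$$
Since $g^2\le\binom{d+1}{2}$, we have $\beta\ge d+1+g=h+2$. Thus $h<\beta-1\le s<\beta$. It suffices to construct an $(s,h)$-ready $d$-degenerate graph with no equitable $s$-coloring.

Let $L$ be a large integer, and put $m=gL+1$ and $q=\binom{d+1}{2}L$. Start with an independent set $\{z\}\cup\{u_i:i\in\mathbb Z_h\}$. For each $i\in\mathbb Z_h$, add the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Add $m$ disjoint cliques of size $d+1$, called \emph{cliques of type $i$}. In each of them, label the vertices $x_1,\dots,x_{d+1}$, and join $x_t$ to the $d+1-t$ vertices $u_{i+t},\dots,u_{i+d}$.
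\item Add an independent set $W_i$ of size $q$. Join each of its vertices to $z$ and to the $d-1$ vertices $u_{i+1},\dots,u_{i+d-1}$.
\end{enumerate}
Call the resulting graph $G$. It has $n=h+1+h((d+1)m+q)$ vertices. As $L\to\infty$, we have $q/m\to\beta-d-1$, and so
\begin{equation}\label{limit}
\frac nm\to\beta h\qquad\mbox{and}\qquad\frac{n_j}{m}\to\frac{\beta h}{s}\quad\mbox{for each }0\le j\le s-1.
\end{equation}

List $z$ and the vertices $u_i$ first, then each clique in the order $x_1,\dots,x_{d+1}$, and then the sets $W_i$. Every vertex has at most $d$ earlier neighbors, so $G$ is $d$-degenerate.

\begin{Claim}\label{ready}
For large $L$, the graph $G$ is $(s,h)$-ready.
\end{Claim}

\begin{proof}
By cyclic symmetry, $\deg_G(u_i)=\binom{d+1}{2}m+(d-1)q$ for each $i$. Also $\deg_G(z)=hq$. Hence
$$\deg_G(u_i)-\deg_G(z)=\binom{d+1}{2}m-gq=\binom{d+1}{2}>0.$$
All other vertices have degree at most $2d$. So for large $L$, the $h$ vertices of largest degree are exactly the vertices $u_i$.

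Define disjoint sets $A_i$, for $i\in\mathbb Z_h$, as follows. Put $u_i$ and all of $W_i$ into $A_i$. For each clique of type $i$ and each $2\le t\le d+1$, put $x_t$ into $A_{i+t-1}$.

Since $d\le h$, any $d$ consecutive residues modulo $h$ are distinct. It follows that $u_i$ has no neighbor in $A_i$, and that $A_i$ contains at most one vertex of each clique. Thus $A_i$ is independent. Its size is $1+q+dm$, so $|A_i|/m\to\beta-1$. Moreover,
$$(\beta-1)s\ge(\beta-1)^2>\beta(\beta-2)\ge\beta h.$$
By~\eqref{limit}, for large $L$ each $A_i$ has at least $n_{s-1}$ vertices. So we can shrink the sets $A_i$ to sizes $n_0,\dots,n_{h-1}$ while keeping $u_i$ in $A_i$.
\end{proof}

An independent set containing $z$ avoids every $W_i$ and has at most one vertex in each of the $hm$ cliques. So its size is at most $hm+h+1$. On the other hand, $n_0/m\to\beta h/s>h$ by~\eqref{limit}. Thus for large $L$, no independent set of size at least $n_0$ contains $z$, and $G$ has no equitable $s$-coloring. Together with Claim~\ref{ready}, this gives $f(d,h)\ge s+1\ge\beta$.
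\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Apply Theorem~\ref{trade} with $h=d$ and $g=1$. Part (2) gives $f(d)\ge d+1+\binom{d+1}{2}=\binom{d+2}{2}$. Part (1) gives $f(d)\le(d+1)(2d+1)$, because $(d+1)(2d+1)\ge6d+1$ for $d\ge2$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem~\ref{main} determines the order of $f(d)$, but not its exact value: the two bounds differ by a factor that tends to $4$. Our upper bound allows each of the $d$ given sets to occupy the non-neighborhood of $v_{d+1}$, and never tries to rearrange these sets. We expect that the lower bound is the truth. For $d=1$, its value $3$ matches the bound in Theorem~\ref{forest}.

\begin{Conjecture}
For every $d\ge1$, $f(d)=\binom{d+2}{2}$.
\end{Conjecture}

We also do not know the best constants in place of $6$ in Theorems~\ref{trade} and~\ref{degree}, or in place of $19$ in Theorem~\ref{planar}.

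\end{document}
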